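\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,booktabs}

\title{Optimal single top observables for PDF fits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study which combination of $t$-channel single top-quark and top-antiquark data best constrains the light-quark parton distribution functions (PDFs). The ratios and rapidity distributions used in current fits retain a dependence on the bottom PDF, the flavour scheme and the bottom-quark threshold. We show that this dependence can be removed exactly, to all orders in the strong coupling within the structure function approach, by weighting events according to their charge and to the momentum of the exchanged $W$ boson. We give the weights in closed form, and prove that no other statistic of these variables with the same property yields a smaller uncertainty on any PDF. For a PDF deformation increasingly localised in $x$, the weights recover all of the information in the events, while any distribution in the top momentum recovers a vanishing fraction. In an analytic model, they carry over twelve times the statistical information of the inclusive top-antitop ratio on the down PDF at $x>1/2$. All results are analytic, and no fit is performed.}

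\begin{document}
\maketitle

\section{Introduction}

In $t$-channel single top production, a space-like $W$ boson connects two quark lines. On the light line it is emitted by a light quark or antiquark. On the heavy line it converts a bottom quark into a top quark. Top quarks arise mostly from up quarks, and top antiquarks from down quarks, so the process probes the ratio $u/d$ of parton distribution functions (PDFs) without a nuclear target~\cite{ABMP}. Its interpretation, however, requires a theory of the heavy line.

Nocera, Ubiali and Voisey~\cite{NUV} compared four combinations of LHC measurements in fits at next-to-next-to-leading order (NNLO). They recommended a set built from the ratios $R_t=\sigma_t/\sigma_{\bar t}$, one total cross section and the normalised top rapidity distributions. This recommendation guided the NNPDF4.0 dataset~\cite{NNPDF40}. One of its motivations was to limit ambiguities on the heavy line. At next-to-leading order, they found that the cross section changes by about 15\% between the four- and five-flavour schemes, and by 10--12\% when the bottom matching point is raised to $5m_b$.

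Later work showed that the two schemes give similar shapes~\cite{GB}. It also identified $m_b$ as the leading theoretical uncertainty on the rate, and noted that ratios would reduce it~\cite{CNS}. The cancellation in $R_t$ is only partial.\footnote{For the ATLAS ratio at 8 TeV, whose uncertainty is 0.086, Ref.~\cite{NUV} quotes $\chi^2=3.71$ and $3.06$ in the two schemes. The corresponding predictions differ by 0.015, or 0.8\%.} Meanwhile, ATLAS has measured $R_t$ to about 2\%~\cite{ATLAS24}, and has also measured the ratio as a function of the top rapidity and transverse momentum~\cite{ATLAS26}.

In this work, we replace the choice among a few distributions with an optimisation over all statistics of the triple-differential cross section, and we require the heavy line to cancel exactly. We obtain three results. First, the charge ratio at fixed $W$ momentum determines a ratio of light-quark structure functions within sharp bounds, whatever the heavy line. Second, there are explicit event weights from which the heavy line drops out, and they are optimal for all PDFs simultaneously. Third, for localised PDF deformations these weights outperform every distribution in the top momentum, even if the latter is analysed with perfect knowledge of the heavy line.

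Several ingredients are known. The structure function approach is due to Ref.~\cite{HVW}, and was applied to single top production in Ref.~\cite{SSW}. Its helicity form parallels that of two-photon collisions~\cite{BGMS}. Calibrating an unknown flux through a polynomial dependence on the kinematics recalls the low-$\nu$ method of neutrino physics~\cite{lownu}. The statistical tools are optimal observables~\cite{OO} and Neyman's projection of nuisance parameters~\cite{Neyman,AW}, and unbinned PDF inference has been developed for top pairs~\cite{NSBI}. To our knowledge, the exact elimination of the heavy line, and the bounds derived below, are new.

The paper is arranged as follows. In Sect.~\ref{sec:obs} we define the observables. In Sect.~\ref{sec:heavy} we determine how they depend on the heavy line. In Sect.~\ref{sec:impact} we construct the optimal combination, compare it with the data now in use, and discuss the residual uncertainties. We conclude in Sect.~\ref{sec:concl}. The model calculation is given in Appendix~\ref{app:model}.

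\section{Observables}
\label{sec:obs}

In this section we introduce the kinematic variables, and then the cross section differential in them.

\subsection{Kinematics}
\label{sec:kin}

Let $P_1$ and $P_2$ be the momenta of the protons on the light and heavy line, with $s=2P_1\cdot P_2$ and proton masses neglected. Let $q$ be the momentum passed from the light to the heavy line. We define
\begin{equation}
Q^2=-q^2,\qquad x=\frac{Q^2}{-2P_1\cdot q},\qquad z=\frac{Q^2}{2P_2\cdot q},\qquad v=\frac{xzs}{Q^2}.
\end{equation}
It follows that
\begin{equation}
q=\frac{Q^2}{zs}P_1-\frac{Q^2}{xs}P_2+q_\perp ,\qquad q_T^2=Q^2\left(1-\frac1v\right),
\label{eq:sudakov}
\end{equation}
so that $v\ge1$. At leading order (LO), the light and bottom partons carry momentum fractions $x$ and $\xi=z(1+m_t^2/Q^2)$, and the partonic energy squared is $\hat s=v(Q^2+m_t^2)$.

These variables follow from the final state once its particles are assigned to the two lines. Take $P_1$ along the positive beam axis, and write $k^\pm=E\pm k_\parallel$. As in the Jacquet--Blondel method~\cite{JB},
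\begin{equation}
K^+\equiv\sum_{\rm heavy}k^+=\frac{Q^2}{z\sqrt s},\qquad
K^-\equiv\sum_{\rm light}k^-=\frac{Q^2}{x\sqrt s},\qquad
Q^2=\Big|\sum_{\rm light}\vec k_T\Big|^2+K^+K^- .
\label{eq:JB}
\end{equation}
Remnants collinear with their parent beam do not contribute. At LO, only the top quark and the light jet are needed.

The two lines can overlap in rapidity only through soft particles. Let $y_c=\frac12\ln(K^+/K^-)$. A particle with rapidity $y>y_c$ has $k_T\le k^+e^{-y_c}$, and hence
\begin{equation}
\sum_{{\rm heavy},\ y>y_c}k_T\ \le\ K^+e^{-y_c}=\frac{Q}{\sqrt v}.
\label{eq:overlap}
\end{equation}
The same bound holds for light-line particles with $y<y_c$, for any multiplicity. We take $(x,z,Q^2)$ as given until Sect.~\ref{sec:resid}, where we allow for reconstruction errors.

\subsection{Triple-differential cross sections}

We work in the structure function approach, in which the lines exchange only the $W$ boson and QCD corrections on each line are included to all orders. The top quark is treated as stable, and the light quarks as massless. We write $\kappa=+1$ for top quarks and $\kappa=-1$ for top antiquarks.

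For a proton of momentum $P$ absorbing a momentum $k$, with Bjorken variable $x$, the vector $e=(2xP+k)/Q$ obeys $e^2=1$ and $e\cdot k=0$. The hadronic tensor is
\begin{equation}
W^{\mu\nu}=-\Big(g^{\mu\nu}-\frac{k^\mu k^\nu}{k^2}\Big)F_1+e^\mu e^\nu\frac{F_2}{2x}-\frac{i}{2Q}\epsilon^{\mu\nu\rho\sigma}e_\rho k_\sigma F_3 ,
\end{equation}
up to terms containing $k^\mu$ or $k^\nu$. Such terms occur on the heavy line, but drop out because the light current is conserved. We denote the light-line structure functions by $F_i^\kappa(x,Q^2)$, and those of the heavy line by $H_i^\kappa(z,Q^2)$. The former are the ones measured in charged-current deep-inelastic scattering.

The vectors $e$ of the two lines satisfy $e_1\cdot e_2=2v-1$. Omitting the label $\kappa$, the contraction of the tensors is therefore
\begin{equation}
W_1^{\mu\nu}W_{2\,\mu\nu}=3F_1H_1-\frac{F_1H_2}{2z}-\frac{F_2H_1}{2x}+\frac{(2v-1)^2}{4xz}F_2H_2+\frac{2v-1}{2}F_3H_3 ,
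\end{equation}
in agreement with Eq.~(11) of Ref.~\cite{SSW}. We now set $F_L=F_2-2xF_1$ and $F_D=F_2-\frac32F_L$, and likewise for $H$. Substituting $3xF_1=F_D+F_2/2$ removes the mixed terms. The phase space, from Eq.~\eqref{eq:sudakov}, is $d^4q=\pi Q^4\,dx\,dz\,dQ^2/(2sx^2z^2)$. Adding the two beam orientations, we find
\begin{align}
\frac{d^3\sigma^\kappa}{dx\,dz\,dQ^2}&=\frac{G_F^2}{4\pi}\left(\frac{M_W^2}{Q^2+M_W^2}\right)^2\frac{\mathcal W^\kappa}{xz\,v^2},
\label{eq:xsec}\\
\mathcal W^\kappa&=\left(v^2-v+\tfrac16\right)F_2^\kappa H_2^\kappa+\left(v-\tfrac12\right)xF_3^\kappa\,zH_3^\kappa+\tfrac13F_D^\kappa H_D^\kappa .
\label{eq:W}
\end{align}

As a check, at LO the top-quark heavy line has $H_1=b(\xi)$, $H_2=2\xi b(\xi)$ and $H_3=2b(\xi)$. Equation~\eqref{eq:xsec} then gives the usual factor $1-m_t^2/\hat s$ for $ub\to dt$. For $\bar db\to\bar ut$ it gives
\begin{equation}
\frac{\hat u(\hat u-m_t^2)}{\hat s^2}=\Big(1-\frac1v\Big)\Big(1-\frac{\lambda}{v}\Big),\qquad \lambda=\frac{Q^2}{Q^2+m_t^2},
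\label{eq:born}
\end{equation}
which also applies to $d\bar b\to u\bar t$.

\section{Dependence on the heavy line}
\label{sec:heavy}

In this section we relate the heavy lines of the two charges, and derive what their ratio measures when the heavy line is otherwise arbitrary.

\subsection{Top quarks and top antiquarks}
\label{sec:CP}

By CP invariance, the heavy tensor for top-antiquark production on a proton equals that for top-quark production on an antiproton, with the $W$ helicity reversed. The $tb$ current does not couple directly to valence quarks. It distinguishes a proton from an antiproton only through the exchange of at least three gluons, which generates a small $b-\bar b$ asymmetry~\cite{CdFRV}, or through $V_{td}$. Neglecting this charge-odd part,
\begin{equation}
H_2^\kappa=H_2,\qquad H_D^\kappa=H_D,\qquad H_3^\kappa=\kappa H_3 .
\label{eq:C}
\end{equation}
We assume Eq.~\eqref{eq:C} from now on, and show in Sect.~\ref{sec:resid} how to dispense with it.

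Both cross sections are thus linear in the same three functions of $(z,Q^2)$, none of which depends on $x$ or $s$. These functions contain the bottom and gluon PDFs of the heavy line, $V_{tb}$, $m_t$, $m_b$, the flavour scheme, the matching point, and all heavy-line QCD corrections. They also absorb any CP-conserving modification of the $Wtb$ vertex, and any rescaling of the $W$ propagator by a function of $Q^2$.

\subsection{Bounds on the charge ratio}

The combinations $F_{\uparrow,\downarrow}=\frac12(F_2-F_L\pm xF_3)$ and $F_L$ are proportional to absorption cross sections for a $W$ boson of definite helicity. They are therefore non-negative, and they add up to $F_2$. The same is true of $H_\uparrow$, $H_\downarrow$ and $H_L$. In this basis Eq.~\eqref{eq:W} reads, for top quarks,
\begin{align}
\mathcal W^+={}&v^2(F_\uparrow H_\uparrow+F_\downarrow H_\downarrow)+(v-1)^2(F_\uparrow H_\downarrow+F_\downarrow H_\uparrow)\nonumber\\
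&+v(v-1)\big[(F_\uparrow+F_\downarrow)H_L+F_L(H_\uparrow+H_\downarrow)\big]+\left(v-\tfrac12\right)^2F_LH_L .
\end{align}
For top antiquarks, $H_\uparrow$ and $H_\downarrow$ are interchanged. Every coefficient lies between $(v-1)^2$ and $v^2$, so that
\begin{equation}
\Big(1-\frac1v\Big)^2\le p^\kappa\le1,\qquad p^\kappa\equiv\frac{\mathcal W^\kappa}{v^2F_2^\kappa H_2}.
\label{eq:p}
\end{equation}
The ratio $R=d^3\sigma^+/d^3\sigma^-$ at a common point $(x,z,Q^2)$ then obeys
\begin{equation}
\Big(1-\frac1v\Big)^2R\ \le\ \frac{F_2^+(x,Q^2)}{F_2^-(x,Q^2)}\ \le\ \Big(1-\frac1v\Big)^{-2}R .
\label{eq:bound}
\end{equation}
Both bounds are sharp. They are reached when only $F^\pm_\uparrow$ and one of $H_\uparrow$, $H_\downarrow$ are non-zero.

At LO, $F_2^+/F_2^-=(u+c+\bar d+\bar s)/(d+s+\bar u+\bar c)$, which reduces to $u/d$ at large $x$. For $\sqrt s=13$~TeV, $x=0.3$, $\xi=0.1$ and $Q=M_W$, one has $v\simeq140$, and the interval is $\pm1.4\%$.

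With three energies the interval can be closed, as in a Rosenbluth separation~\cite{Ros}. At fixed $(x,z,Q^2)$, the product $s^2d^3\sigma^\kappa$ is a quadratic polynomial in $s$, whose leading coefficient is proportional to $F_2^\kappa H_2$. Hence, at any point accessible at all three energies,
\begin{equation}
\frac{F_2^+}{F_2^-}=\frac{\sum_{i=1}^3c_i\,d^3\sigma^+(s_i)}{\sum_{i=1}^3c_i\,d^3\sigma^-(s_i)},\qquad c_i=\frac{s_i^2}{\prod_{j\ne i}(s_i-s_j)} .
\label{eq:rosen}
\end{equation}
Equation~\eqref{eq:bound} is tight only at large $v$, and Eq.~\eqref{eq:rosen} involves large cancellations. We next obtain an exact cancellation that uses all events at a single energy.

\section{Impact on PDFs}
\label{sec:impact}

In this section we first derive the optimal combination of the data. We then compare its constraining power with that of top-quark distributions, in general and for bins of finite width. Finally, we discuss the effects left outside the derivation.

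\subsection{The optimal combination}
\label{sec:opt}

We call $\omega=(z,Q^2)$ a cell, and label the events within it by $\zeta=(\kappa,x)$. The symbol $\int d\zeta$ includes the sum over charges. Events form a Poisson process with density
\begin{equation}
n(\zeta,\omega)=\sum_{J=2,3,D}T_J(\zeta,\omega)\,H_J(\omega)+n_{\rm bkg}(\zeta,\omega).
\label{eq:n}
\end{equation}
The templates $T_J$ are read from Eqs.~\eqref{eq:xsec}, \eqref{eq:W} and \eqref{eq:C}, multiplied by the luminosity. They involve only light-line structure functions.

Let $\theta_a$ be the PDF parameters, together with any constrained parameters that describe experimental systematics. Derivatives $\partial_a$ are taken at fixed $H_J$. We evaluate everything at a reference point where the three heavy helicity functions are positive, and assume that the integrals below are finite. We call a statistic of the events $(\zeta,\omega)$ \emph{heavy-line independent} if its expectation value does not change when the functions $H_J$ are varied.

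In each cell, define
\begin{equation}
G_{JK}(\omega)=\int d\zeta\,\frac{T_JT_K}{n},\qquad g_{aJ}(\omega)=\int d\zeta\,\frac{T_J\,\partial_an}{n}.
\end{equation}
The combination we propose is
\begin{equation}
w_a=\frac1n\Big[\partial_an-\sum_{J,K}g_{aJ}(G^{-1})_{JK}T_K\Big],\qquad
S_a=\sum_{\rm events}w_a-\int d\omega\,d\zeta\;w_a\,n_{\rm bkg},
\label{eq:w}
\end{equation}
where $G^{-1}$ is the pseudo-inverse if $G$ is singular. It has two properties.

\paragraph{Exact cancellation.} \emph{If the parameters $\theta$ take their reference values, then $\langle S_a\rangle=0$ for every heavy line, however far it is from the one used to build the weights.}

Indeed, by construction
\begin{equation}
\int d\zeta\,w_aT_J=g_{aJ}-(gG^{-1}G)_{aJ}=0
\label{eq:null}
\end{equation}
in every cell, and $\langle S_a\rangle=\sum_J\int d\omega\,H_J\int d\zeta\,w_aT_J$. A wrong reference heavy line can therefore cost precision, but cannot move the zero of $\langle S_a\rangle$. Any trial PDF set can be tested by building the weights from it. The covariance is estimated without bias by $\sum_{\rm events}w_aw_b$, which does not require the true $H_J$.

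\paragraph{Optimality.} \emph{Let $S'_i$ be any finite set of heavy-line independent statistics, linear in the events or not, with covariance matrix $V$ and response $\mathcal R_{ia}=\partial_a\langle S'_i\rangle$. Then, as matrices,}
\begin{equation}
\mathcal R^TV^{-1}\mathcal R\ \le\ I,\qquad
I_{ab}=\int d\omega\left[\int d\zeta\,\frac{\partial_an\,\partial_bn}{n}-\big(gG^{-1}g^T\big)_{ab}\right],
\label{eq:I}
\end{equation}
\emph{and equality holds for the statistics $S_a$.}

To prove this, note that the Poisson log-likelihood is $\sum_{\rm events}\ln n-\int n$. Under a variation $\delta n$, therefore,
\begin{equation}
\delta\langle S'_i\rangle={\rm Cov}\Big(S'_i,\sum_{\rm events}\frac{\delta n}{n}\Big).
\label{eq:score}
\end{equation}
Take first $\delta n=\sum_Kc_K(\omega)T_K$. This is a variation of the heavy line, so the covariance vanishes for any $c_K(\omega)$. Take next $\delta n=\partial_an$, and subtract the previous relation with $c_K=(gG^{-1})_{aK}$. This gives $\mathcal R_{ia}={\rm Cov}(S'_i,S_a)$. Moreover, Eq.~\eqref{eq:null} implies
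\begin{equation}
{\rm Cov}(S_a,S_b)=\int w_aw_b\,n=\int w_a\,\partial_bn=I_{ab}.
\end{equation}
The joint covariance matrix of $(S',S)$ thus has diagonal blocks $V$ and $I$, and off-diagonal block $\mathcal R$. It is positive semi-definite, and so is its Schur complement $I-\mathcal R^TV^{-1}\mathcal R$. For $S'=S$ one has $V=\mathcal R=I$, which gives equality.

Consider now a linearised fit in which all other data and constraints provide an inverse covariance matrix $\Lambda$. Equation~\eqref{eq:I} gives
\begin{equation}
(\Lambda+I)^{-1}\ \le\ (\Lambda+\mathcal R^TV^{-1}\mathcal R)^{-1}.
\end{equation}
The same combination therefore minimises the uncertainty on every PDF, at every $x$, and on every derived prediction, for any baseline dataset.

The sensitivity to the gluon through the bottom PDF need not be discarded. In each cell, the three sums $\sum_{\rm events}T_J/n$ are uncorrelated with $S_a$, by Eq.~\eqref{eq:null}. Together with $S_a$ they span the derivatives of the log-likelihood with respect to both $\theta$ and $H_J$. They thus carry all of the remaining information in Eq.~\eqref{eq:n}, and can be fitted as a separate dataset with its own theoretical uncertainty.

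\subsection{Comparison with top-quark distributions}
\label{sec:comp}

To measure how well an observable resolves the $x$ dependence of a PDF, we multiply by $1+\theta$ the rate of top-antiquark events with $x$ in a bin $B$. At LO and large $x$, this amounts to rescaling the down PDF in $B$. We omit backgrounds and systematics in this comparison.

Let $N^\pm$ be the expected numbers of events of each charge, $N_B$ the number affected, and $f_B=N_B/N^-$. If complete events are observed and the heavy line is known, the Fisher information on $\theta$ is $N_B$. We define the efficiency $\eta\le1$ of an observable as its information divided by $N_B$. Averages over the affected events are denoted by $\langle\cdot\rangle_B$.

Suppose that only the charge and some function of the top momentum are recorded, and call them $Z$. This covers all of the data in Refs.~\cite{NUV,NNPDF40,ATLAS24,ATLAS26}. Let $n(Z)$ and $n_B(Z)$ be the densities of all events and of the affected ones. With the heavy line known exactly, the information is $\int dZ\,n_B^2/n$, so that
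\begin{equation}
\eta_Z=\big\langle\Pr(B|Z)\big\rangle_B .
\label{eq:etaZ}
\end{equation}
Normalising a distribution or taking ratios cannot increase this value. For a binned distribution, $\eta_Z\le f_B/f_{\rm min}$, where $f_{\rm min}$ is the fraction of top antiquarks in the least populated bin. For the inclusive ratio, $\ln R_t$ has response $-f_B$ and variance $1/N^++1/N^-$, whence
\begin{equation}
\eta_{R_t}=f_B\,\frac{N^+}{N^++N^-}<f_B .
\label{eq:etaR}
\end{equation}

We turn to the weights in Eq.~\eqref{eq:w}. In each cell, orthonormalise the functions $T_J/n$ with respect to the measure $n\,d\zeta$, and call the results $\phi_j$. There are at most three of them. By the Cauchy--Schwarz inequality, the term subtracted in Eq.~\eqref{eq:I} is
\begin{equation}
\sum_j\Big(\int_Bd\zeta\,\phi_j\,n\Big)^2\le N_B(\omega)\,\ell(B|\omega),\qquad
\ell(B|\omega)\equiv\sum_j\int_Bd\zeta\,\phi_j^2\,n ,
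\end{equation}
where $N_B(\omega)=\int_Bd\zeta\,n$. Summed over any set of disjoint bins, $\ell$ cannot exceed three. The efficiency of the optimal combination obeys
\begin{equation}
\eta_{\rm opt}\ \ge\ 1-\big\langle\ell(B|\omega)\big\rangle_B ,\qquad 0\le\ell\le3 .
\label{eq:etaopt}
\end{equation}

Now let $B$ shrink to a point $x_0$ at which the rate is non-zero. We assume that the normalised distributions of $\omega$ and $Z$ at fixed $x$ are continuous at $x_0$ in the $L^1$ norm. The averages $\langle\cdot\rangle_B$ of bounded functions may then be taken at $x=x_0$, with an error that vanishes in the limit.

In every cell $\ell(B|\omega)\to0$, because it is the integral of an integrable function over a shrinking interval. Likewise $\Pr(B|Z)\to0$, because $x$ is continuously distributed at fixed top momentum: already at LO it varies with the jet rapidity. Dominated convergence gives
\begin{equation}
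\eta_{\rm opt}\to1,\qquad \eta_Z\to0 .
\label{eq:limit}
\end{equation}
For localised deformations, giving up all knowledge of the heavy line thus costs nothing asymptotically. The gain over any fixed binned distribution grows at least as $1/f_B$.

\subsection{Phenomenological impact}
\label{sec:pheno}

For bins of finite width, a lower bound on $\eta_{\rm opt}$ follows from any explicit heavy-line independent weight. We construct one with the light line at LO, so that $F_D^\kappa=F_2^\kappa$, while the heavy line remains arbitrary.

Write $A^\kappa=F_2^\kappa/x$ and $n=\Phi(\omega)A^\kappa p^\kappa$, with $p^\kappa$ defined in Eq.~\eqref{eq:p}. Equations~\eqref{eq:W} and \eqref{eq:C} give
\begin{equation}
p^+-p^-=\frac{zH_3}{H_2}\,\tau(x),\qquad
\tau=\left(\frac{xF_3^+}{F_2^+}+\frac{xF_3^-}{F_2^-}\right)\frac{v-\frac12}{v^2}.
\end{equation}
Choose a control interval $C$ below $B$, and use only the cells in which $v\ge1$ throughout $C$. With $\bar A=A^+A^-/(A^++A^-)$, and with $1_B$ and $1_C$ the indicator functions of the two intervals in $x$, we take
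\begin{equation}
\tilde w^\kappa=-\kappa\,\frac{\bar A}{A^\kappa}\,\big(1_B-\gamma\,1_C\big),\qquad
\gamma=\frac{\int_Bdx\,\bar A\tau}{\int_Cdx\,\bar A\tau}.
\label{eq:wt}
\end{equation}
Its expectation in a cell is $-\Phi\,(zH_3/H_2)\int dx\,\bar A\tau\,(1_B-\gamma1_C)=0$. The weight compares the two charges within $B$, and uses $C$ to remove the one remaining heavy-line term.

Suppose that $\tau$ is positive and decreasing, as it is for valence quarks. Then $\gamma\le M_B/M_C$, where $M_X=\int_Xdx\,\bar A$. Let $\rho$ be the maximum of $A^-/A^+$ in $B$, and $v_1$ the value of $v$ at the lower edge of $B$. Using Eq.~\eqref{eq:p}, the response $r=\Phi\int_Bdx\,\bar Ap^-$ and the variance $\mathcal V$ in a cell obey
\begin{gather}
r\ge\frac{N_B(\omega)}{1+\rho},\qquad r\ge\Phi M_B\Big(1-\frac1{v_1}\Big)^2,\nonumber\\
\mathcal V\le\Phi\,(M_B+\gamma^2M_C)\le\Phi M_B\Big(1+\frac{M_B}{M_C}\Big).
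\end{gather}
Multiplying the weight in each cell by $r/\mathcal V$ preserves the cancellation, and yields the information $\int d\omega\,r^2/\mathcal V$. Hence
\begin{equation}
\eta_{\rm opt}\ \ge\ \left\langle\frac{(1-1/v_1)^2}{(1+\rho)(1+M_B/M_C)}\right\rangle_B ,
\label{eq:finite}
\end{equation}
where the unused cells count as zero.

In Appendix~\ref{app:model} we evaluate these bounds in a simple LO model, with the results collected in Table~\ref{tab:eff}. For $x>1/2$, the weights carry more than twelve times the information of $R_t$. The statistical uncertainty is thus smaller by a factor of at least 3.5. For the narrower bin, the gain exceeds 80 over $R_t$, and 2.4 over the complete unbinned top momentum distribution.

\begin{table}[t]
\centering\small
\begin{tabular}{llccc}
\toprule
Observable & Heavy line & $B=[0.5,1]$ & $B=[0.5,0.52]$ & $B\to$ point\\
\midrule
Inclusive ratio $R_t$ & known & $<1/32$ & $<0.006$ & $0$\\
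Any top momentum distribution & known & not evaluated & $<0.20$ & $0$\\
Optimal weights & arbitrary & $>0.39$ & $>0.49$ & $1$\\
\bottomrule
\end{tabular}
\caption{The efficiency $\eta$ for a deformation of the down PDF in the bin $B$. The entries for finite bins are bounds within the model of Appendix~\ref{app:model}. The last column is the general limit, Eq.~\eqref{eq:limit}.}
\label{tab:eff}
\end{table}

These figures are not an LHC projection. They omit sea quarks, backgrounds, resolution and acceptance. At 13~TeV, for instance, reaching $x\simeq1/2$ with a jet of rapidity below 4.5 requires a jet transverse momentum of about 70~GeV or more. The present differential data are also mostly limited by systematics~\cite{ATLAS26}. These can be included among the $\theta_a$ in Eq.~\eqref{eq:w}, but they will reduce the gain.

\subsection{Residual uncertainties}
\label{sec:resid}

Three effects lie outside the exact cancellation derived above.

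First, Eq.~\eqref{eq:C} neglects the charge-odd part of the heavy line. One may instead treat $H_J^+$ and $H_J^-$ as six independent functions, with templates supported on one charge each. The derivations of Eqs.~\eqref{eq:null}, \eqref{eq:I} and \eqref{eq:limit} are unchanged. The cancellation then holds to all orders in the structure function approach with no assumption on the heavy line. The price is the overall normalisation of $F_2^+/F_2^-$, while its $x$ dependence is still constrained.

Second, non-factorisable QCD corrections start at NNLO, where they change the cross section and distributions by about half a percent~\cite{nonfact}. Like electroweak corrections, they need not have the form of Eq.~\eqref{eq:W}. They must be computed and subtracted, so that the heavy line re-enters through a small correction.

Third, Eq.~\eqref{eq:overlap} limits the transverse momentum that can be misassigned, but does not make the reconstruction exact. The beam orientation can also be mistaken. Let $w$ be the ideal weight of an event, and $\hat w$ the average weight that an analysis assigns to it after efficiency corrections. Consider two fully differential cross sections $d\sigma$ and $d\sigma_0$ that differ only in the heavy line, with $|d\sigma-d\sigma_0|\le\varepsilon\,d\sigma_0$. Since $\int w\,d\sigma=\int w\,d\sigma_0=0$,
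\begin{equation}
\left|\int\hat w\,(d\sigma-d\sigma_0)\right|=\left|\int(\hat w-w)(d\sigma-d\sigma_0)\right|\le\varepsilon\int|\hat w-w|\,d\sigma_0 .
\end{equation}
The heavy-line uncertainty therefore survives only multiplied by the reconstruction error. Evaluating that error requires a detector simulation, which we have not attempted.

\section{Conclusions}
\label{sec:concl}

In this paper we determined the combination of $t$-channel single top data that best constrains the light-quark PDFs without relying on a theory of the heavy line. In the structure function approach, and up to a small charge-odd term, both charges depend on that line through the same three functions. Positivity then bounds $F_2^+/F_2^-$ by the local charge ratio, Eq.~\eqref{eq:bound}, and three energies fix it exactly.

At a single energy, the weights in Eq.~\eqref{eq:w} remove the heavy line to all orders. This eliminates the flavour-scheme and matching-point ambiguities that the selection of Ref.~\cite{NUV} could only reduce. Among all statistics of the triple-differential distribution with this property, the weights minimise every PDF uncertainty. They are also asymptotically fully efficient for localised deformations, for which the efficiency of any top momentum distribution vanishes.

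The required measurement has not yet been published, so we cannot quote its impact on a global fit. We recommend that future analyses report the top-quark and top-antiquark cross sections in $(x,z,Q^2)$, or the weighted sums $S_a$ with their covariance. The information needed beyond the top momentum is chiefly the rapidity of the light jet, which current selections already reconstruct.

\appendix
\section{An analytic model}
\label{app:model}

In this Appendix we derive the entries of Table~\ref{tab:eff}. We work at LO, in the limit $s\to\infty$, with the scale-independent PDFs
\begin{equation}
u=\frac{35}{16}\frac{(1-x)^3}{\sqrt x},\qquad d=\frac{315}{256}\frac{(1-x)^4}{\sqrt x},\qquad \xi b(\xi)\propto\xi^{-1/2},
\end{equation}
and no light sea. The quark PDFs obey the number sum rules, and $d/u=\frac9{16}(1-x)$. We take $C=[\frac14,\frac12]$ and $B=[\frac12,x_2]$, and define $\varphi=1-(2-2x_2)^5$. Thus $\varphi=1$ for $x_2=1$, and $\varphi\simeq0.1846$ for $x_2=0.52$.

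\paragraph{The inclusive ratio.} By Eq.~\eqref{eq:born}, the density of top antiquarks at fixed $Q^2$ is proportional to
\begin{equation}
(1-x)^4\,v^{-3/2}\Big(1-\frac1v\Big)\Big(1-\frac\lambda v\Big)\,dx\,dv .
\label{eq:dens}
\end{equation}
Hence $f_B=\varphi/32$, and Eq.~\eqref{eq:etaR} gives the first row.

\paragraph{The weights.} Here $\tau=(2v-1)/v^2$, which decreases for $v\ge1$, and $\rho=9/32$. In $B$ we use $\bar A\le A^-$ and $x^{-1/2}\le\sqrt2$. In $C$ we use $\bar A\ge\frac{64}{91}A^-$ and $x^{-1/2}\ge\sqrt2$. This gives
\begin{equation}
\frac{M_B}{M_C}\le\frac{91}{64}\,\frac{\varphi\,(1/2)^5}{(3/4)^5-(1/2)^5}=\frac{91}{422}\,\varphi .
\end{equation}
A cell is used if $v_1=v/(2x)\ge2$. The function $h=(1-1/v_1)^2\,\Theta(v_1-2)$, with $\Theta$ the step function, increases with $v$. So does the factor $1-\lambda/v$ in Eq.~\eqref{eq:dens}. Dropping this factor from the normalised distribution can therefore only lower the average of $h$. The remaining density in $v$ integrates to $4/3$. Changing variable to $v_1$ and using $2x\ge1$, we find at fixed $x$
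\begin{equation}
\langle h\rangle\ge\frac{3}{4\sqrt{2x}}\int_2^\infty\frac{dv_1}{v_1^{3/2}}\Big(1-\frac1{v_1}\Big)^3=\frac{3}{4\sqrt{2x}}\cdot\frac{177}{140\sqrt2}>\frac{0.670}{\sqrt{2x}} .
\end{equation}
For $x_2=1$, one has $\langle2x\rangle_B=7/6$, so Jensen's inequality gives $\langle(2x)^{-1/2}\rangle_B\ge\sqrt{6/7}$. Equation~\eqref{eq:finite} then yields $\eta_{\rm opt}>0.620/1.558>0.39$. For $x_2=0.52$, we use $2x\le1.04$ and obtain $\eta_{\rm opt}>0.656/1.333>0.49$.

\paragraph{The top momentum.} Suppose that the beam orientation is also known, which can only increase $\eta_Z$. The top momentum is then specified by $p_T=q_T$ and by its light-cone fraction $a=K^+/\sqrt s=x/v$. In these variables,
\begin{equation}
\frac{d^3\sigma^-}{dx\,da\,dp_T^2}\propto d(x)\,\frac{\xi b(\xi)\,(1-\lambda/v)}{a\,(Q^2+M_W^2)^2}\,\Theta(x-a),
\end{equation}
with $Q^2=p_T^2/(1-a/x)$ and $\xi=(Q^2+m_t^2)/(as)$. As $x$ grows at fixed $(a,p_T)$, $v$ increases while $Q^2$, $\lambda$ and $\xi$ decrease. The factor multiplying $d(x)$ is therefore non-decreasing. For every top momentum,
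\begin{equation}
\Pr(B|Z)\le\frac{\int_Bd(x)\,dx}{\int_{1/2}^1d(x)\,dx}\le\sqrt{\frac76}\;\varphi ,
\end{equation}
where we used $x^{-1/2}\le\sqrt2$ in the numerator and Jensen's inequality in the denominator. For $x_2=0.52$, Eq.~\eqref{eq:etaZ} gives $\eta_Z<0.20$.

\begin{thebibliography}{99}
\bibitem{ABMP} S.~Alekhin, J.~Bl\"umlein, S.~Moch and R.~Pla\v{c}akyt\.e, Phys. Rev. D 94 (2016) 114038, arXiv:1508.07923.
\bibitem{NUV} E.~R.~Nocera, M.~Ubiali and C.~Voisey, JHEP 05 (2020) 067, arXiv:1912.09543.
\bibitem{NNPDF40} NNPDF Collaboration, R.~D.~Ball et al., arXiv:2109.02653.
\bibitem{GB} J.~Gao and E.~L.~Berger, arXiv:2005.12936.
\bibitem{CNS} J.~Campbell, T.~Neumann and Z.~Sullivan, arXiv:2109.10448.
\bibitem{ATLAS24} ATLAS Collaboration, JHEP 05 (2024) 305, arXiv:2403.02126.
\bibitem{ATLAS26} ATLAS Collaboration, JHEP 05 (2026) 174, arXiv:2601.04938.
\bibitem{HVW} T.~Han, G.~Valencia and S.~Willenbrock, Phys. Rev. Lett. 69 (1992) 3274.
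\bibitem{SSW} T.~Stelzer, Z.~Sullivan and S.~Willenbrock, Phys. Rev. D 56 (1997) 5919, hep-ph/9705398.
\bibitem{BGMS} V.~M.~Budnev, I.~F.~Ginzburg, G.~V.~Meledin and V.~G.~Serbo, Phys. Rept. 15 (1975) 181.
\bibitem{lownu} A.~Bodek, U.~Sarica, D.~Naples and L.~Ren, Eur. Phys. J. C 72 (2012) 1973, and references therein.
\bibitem{OO} D.~Atwood and A.~Soni, Phys. Rev. D 45 (1992) 2405; M.~Diehl and O.~Nachtmann, Z. Phys. C 62 (1994) 397.
\bibitem{Neyman} J.~Neyman, \emph{Optimal asymptotic tests of composite statistical hypotheses}, in \emph{Probability and Statistics: The Harald Cram\'er Volume} (1959).
\bibitem{AW} J.~Alsing and B.~Wandelt, arXiv:1903.01473.
\bibitem{NSBI} R.~Barru\'e et al., arXiv:2604.13157.
\bibitem{JB} F.~Jacquet and A.~Blondel, in \emph{Proceedings of the Study of an $ep$ Facility for Europe}, DESY 79/48 (1979).
\bibitem{CdFRV} S.~Catani, D.~de~Florian, G.~Rodrigo and W.~Vogelsang, Phys. Rev. Lett. 93 (2004) 152003, hep-ph/0404240.
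\bibitem{Ros} M.~N.~Rosenbluth, Phys. Rev. 79 (1950) 615.
\bibitem{nonfact} C.~Br{\o}nnum-Hansen, K.~Melnikov, J.~Quarroz, C.~Signorile-Signorile and C.-Y.~Wang, arXiv:2204.05770.
\end{thebibliography}

\end{document}
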